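\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\ha}{\widehat{a}}

\begin{document}

\title{Local Bargaining with Unequal Powers:\\ Size-Independent Convergence and a Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can agents who negotiate only with their neighbors reach a bargaining solution of a large network? When bargaining powers are unequal, the known natural dynamics can take exponential time. Kanoria (2010) asked for a natural dynamics that is fast, and for other classes of games in which his `unequal division' (UD) solutions make sense.

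We answer both questions for networks in which agents value bundles of bilateral contracts. Call a valuation \emph{pairwise} if, whenever exactly two bundles are optimal, they differ in at most two contracts. Matching markets, gross substitutes, and fully substitutable trading networks are all pairwise. We give a single-stage, time-invariant bargaining dynamics for pairwise markets. From any initial state and for any bargaining powers, it brings \emph{every} agent to a UD solution with price error $\eps$ and market-clearing error $\eta$ in $\widetilde O(\log\Delta/(\eps\eta))$ rounds, where $\Delta$ is the maximum degree. The number of agents does not enter. In Kanoria's model with LP gap $g$, the dynamics finds the exact matching and an exactly stable $\eps$-UD solution in $\widetilde O(n/\eps+n^2/g)$ rounds.

The pairwise class is maximal. Add copies of any one non-pairwise valuation to a matching market, and allow any fixed inequality of powers. Then, at constant accuracy, every local algorithm needs $\Omega(n)$ rounds, and finding a solution is PPAD-hard, even when an exact solution is known to exist.
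\end{abstract}

\section{Introduction}
\label{sec:intro}

In a bargaining network, nodes are agents and edges are profitable deals. What an agent can extract from one deal depends on her alternatives, and those depend on the bargains struck elsewhere. The standard prediction is a \emph{balanced outcome} \cite{Rochford,CookY,KT}: no two agents want to deviate, and each trading pair halves its surplus over the best alternatives. Kanoria \cite{Kanoria} and Bayati et al.\ \cite{BBCKM} studied \emph{unequal division} (UD) solutions, in which each surplus is split in a prescribed ratio that reflects bargaining power.

Such a prediction is credible for a large market only if the market can reach it. Bayati et al.\ asked that a model of negotiation be local, time invariant and interpretable, and that it converge in a time roughly independent of the network size. Their dynamics gets close to being stationary in such a time. However, a nearly stationary state need not be nearly a solution. With equal powers, their guarantee on pairing depends on the network size and on a gap condition. With unequal powers, reaching an approximate solution can take exponential time \cite{Kanoria}.

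Kanoria obtained an FPTAS by first computing a stable outcome and then rebalancing it with the matching held fixed. He noted that this is not a natural model of a market, and left open whether a natural dynamics can be fast. He also asked for other classes of games that admit such asymmetric solutions.

\paragraph{Contributions.}
We let agents have arbitrary valuations over bundles of contracts, and determine which valuations allow fast local bargaining.
\begin{itemize}
\item We add three small frictions to the dynamics of \cite{BBCKM}: small surpluses are split equally, agents perceive offers with a little noise, and they discount their alternatives. If all valuations are \emph{pairwise}, every agent reaches an approximate UD solution in time independent of the network size and of the bargaining powers (Theorem~\ref{thm:main}). No uniqueness, gap or bipartiteness assumption is needed.
\item Every non-pairwise valuation destroys this. Together with one-exchange agents and arbitrarily mild inequality of powers, it forces $\Omega(n)$ rounds and makes the problem PPAD-hard (Theorem~\ref{thm:hard}).
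\item In Kanoria's model, under his assumption of a unique integral LP optimum, the dynamics reaches an $\eps$-UD solution in his sense in time polynomial in $n$, $1/\eps$ and the inverse LP gap (Theorem~\ref{thm:pairing}).
\item Exact UD solutions exist in all fully substitutable trading networks (Corollary~\ref{cor:exist}).
\end{itemize}

Two qualifications apply. The frictions must be small relative to the accuracy sought, so the fixed point of the dynamics is an approximate solution. Also, the size-independent guarantee lets agents randomize among nearly optimal choices. Some such relaxation is unavoidable. On a long even cycle with equal weights, an exactly stable outcome needs a perfect matching, and that cannot be found locally.

\subsection{Model}
\label{subsec:model}

Let $G=(V,E)$ be a graph with $n$ agents and degrees at most $\Delta$. Edges are \emph{contracts}, and $E_i$ is the set of contracts of agent $i$. A contract $e=(i,j)$ has a weight $w_e\in[-W,W]$, to be shared if it is signed, and split fractions $r_{ie},r_{je}\in(0,1)$ that sum to $1$. Agent $i$ has a valuation $v_i:2^{E_i}\to\R$ with $|v_i(B\cup\{e\})-v_i(B)|\le W$ for all $B$ and $e$. All norms are sup norms. We write $s_+=\max(s,0)$ and $s_-=\max(-s,0)$.

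If agent $i$ would be paid $q_e$ for signing $e$, her utility for a bundle $B$ is $u_i(B;q)=v_i(B)+\sum_{e\in B}q_e$. The set of maximizing, or \emph{demanded}, bundles is $D_i(q)$. Her \emph{best alternative} to $e$ is
\begin{equation}
\alpha_{ie}(q)=\max_{B\not\ni e}u_i(B;q)-\max_{B\ni e}\big(u_i(B;q)-q_e\big).
\label{eq:alpha}
\end{equation}
It lies in $[-W,W]$ and does not depend on $q_e$. She signs $e$ if the \emph{margin} $q_e-\alpha_{ie}(q)$ is positive, and refuses if it is negative.

Let $m_{ie}$ be the offer that $i$ receives on $e=(i,j)$, and let $m_i=(m_{ie})_{e\in E_i}$. The surplus of $e$ is
\[
S_e=w_e-\alpha_{ie}(m_i)-\alpha_{je}(m_j).
\]
If $S_e\ge0$, agent $i$ should be offered her alternative plus $r_{ie}S_e$. If $S_e<0$, she should be offered the most that $j$ can afford, which is $w_e-\alpha_{je}=\alpha_{ie}+S_e$. Accordingly, put $h_r(s)=rs_+-s_-$.

\begin{definition}
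\label{def:UD}
A \emph{configuration} consists of offers $m_{ie}$, prices $p_{ie}$ with $p_{ie}+p_{je}=w_e$, and a lottery $\mu_i$ over bundles for each agent. Let $x_{ie}$ be the probability that $\mu_i$ selects $e$. The configuration is an \emph{$(\eps,\eta)$-UD solution} if the following hold for every agent $i$ and every $e=(i,j)$.
\begin{itemize}
\item[\textup{(D)}] \emph{Division:} $|m_{ie}-\alpha_{ie}(m_i)-h_{r_{ie}}(S_e)|\le\eps$.
\item[\textup{(S)}] \emph{Stability:} $p_{ie}\ge m_{ie}-\eps$. Each bundle in the support of $\mu_i$ is demanded at some vector within $\eps$ of $m_i$, and at some vector within $\eps$ of $p_i$.
\item[\textup{(C)}] \emph{Clearing:} $|x_{ie}-x_{je}|\le\eta\,\big(\min(x_{ie},x_{je})+1/\Delta\big)$.
\end{itemize}
A solution is \emph{exact} if $\eps=\eta=0$, and \emph{integral} if all lotteries are deterministic.
\end{definition}

An exact integral solution is a competitive equilibrium in which the surplus of every signed contract is divided according to bargaining power.

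A \emph{one-exchange agent} has $v(B)=-W(|B|-1)_+$, so that $\alpha_e(q)=\min\big(W,\max_{f\ne e}(q_f)_+\big)$, where an empty maximum is $0$. She signs at most one contract as long as her offers are below $W$. A \emph{one-exchange network} has only such agents, weights in $(0,1]$, and $W=2$. This is the model of \cite{Kanoria}. There, an \emph{outcome} is a matching $M$ with earnings $\gamma\ge0$ that sum to $w_e$ on each $e\in M$ and vanish on unmatched agents. It is \emph{stable} if $\gamma_i+\gamma_j\ge w_e$ on all edges. A stable outcome is an \emph{$\eps$-UD solution} if, for each $e=(i,j)\in M$,
\begin{equation}
\big|\gamma_i-b_{ie}-r_{ie}(w_e-b_{ie}-b_{je})\big|\le\eps,
\qquad\text{where } b_{ie}=\max_{f=(i,k)\ne e}(w_f-\gamma_k)_+ .
\label{eq:kanoria}
\end{equation}
The next lemma, proved in Appendix~\ref{app:one}, translates between the two settings.

\begin{lemma}
\label{lem:dict}
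Take an $(\eps,\eta)$-UD solution of a one-exchange network, with $\eps<1/2$. Put $\gamma_i=\max_e(m_{ie})_+$ and $y_e=\min(x_{ie},x_{je})$. Then $\sum_e x_{ie}\le1$ for all $i$, and:
\begin{enumerate}[(a)]
\item $\gamma_i+\gamma_j\ge w_e-2\eps$ for every $e=(i,j)$;
\item if $x_{ie}>0$, then $\gamma_i+\gamma_j\le w_e+4\eps$ and \eqref{eq:kanoria} holds with error $6\eps$;
\item if $\gamma_i>\eps$, then $\sum_e x_{ie}=1$ and $\sum_{e\in E_i}y_e\ge1-2\eta$.
\end{enumerate}
The outcomes of exact integral solutions are precisely the UD solutions of \cite{Kanoria}.
\end{lemma}

\begin{definition}
\label{def:pairwise}
A valuation is \emph{pairwise} if $D(q)=\{A,B\}$ implies $|A\sd B|\le2$.
\end{definition}

Up to sign, these are the finite-valued \emph{valuated delta-matroids} of Cheung, Chin, Liu and Vinzant \cite{CCLV}. They also form a demand type in the sense of Baldwin and Klemperer \cite{BK}.

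Gross substitutes valuations \cite{KC} are pairwise. Their demand sets are $M^\natural$-convex \cite{Murota}, and the exchange axiom forces a two-element $M^\natural$-convex family to have $|A\sd B|\le2$. This covers one-exchange agents and agents with larger capacities. The pairwise property is also preserved by replacing $v(B)$ with $v(B\sd F)$ for a fixed set $F$. It therefore covers \emph{fully substitutable trading networks} \cite{HKNOW,HKNOW2}. In these, each contract has a buyer and a seller, and each valuation becomes gross substitutes when $F$ is taken to be the agent's sales. A firm that needs three inputs together is not pairwise.

\subsection{Related work}

Kleinberg and Tardos \cite{KT} computed balanced outcomes in polynomial time, and Farczadi, Georgiou and K\"onemann \cite{FGK} treated general capacities. Azar et al.\ \cite{Azar} analyzed local balancing on a fixed matching. The closest works are \cite{BBCKM,Kanoria}. From them we take the form of the offers, the use of non-expansiveness in the sup norm, and the alternating-path style of argument in Appendix~\ref{app:pairing}.

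Our logit noise is related to quantal response \cite{MP}. It is also related to the passage from max-product to sum-product belief propagation, which for matchings gives decay of correlations \cite{BGKNT}. Shrinking a non-expansive map to obtain a contraction is a standard device. Theorem~\ref{thm:hard} is modeled on the maximal domain theorem of Gul and Stacchetti \cite{GS}, which concerns the existence of equilibrium.

Fixed points of sup-norm contractions can now be approximated in polynomial time; see Fearnley's account \cite{Fearnley} of a result of OpenAI, and the quasipolynomial algorithm of \cite{SF}. Those results concern centralized computation, and we do not use them.

\subsubsection{Relationship to trading networks}

Lock et al.\ \cite{Lock} proposed a best-response negotiation for trading networks and proved that it converges on sparse ones. Finster, Goldberg, Lock and Tullii \cite{FGLT} extended this, and showed that on arbitrary networks offers approach a neighborhood of equilibrium prices with high probability. These works do not model bargaining power. We know of no earlier negotiation dynamics for trading networks that guarantees approximate equilibrium to every agent in time independent of the network size, even if condition (D) is dropped.

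\subsection{Outline of the paper}

Section~\ref{sec:main} describes the dynamics and states the results. Section~\ref{sec:proofs} proves the two lemmas behind the convergence theorem. Section~\ref{sec:critical} proves that the pairwise property is necessary. The appendices contain the proofs specific to one-exchange networks.

\section{Main results}
\label{sec:main}

Our dynamics, {\sc Frictional Bargaining}, appears in Table~\ref{alg}. Its parameters are a threshold $\theta>0$, a noise level $\tau>0$ with a cap $L>0$, and a discount $\delta\in(0,1)$. Put
\[
T(\delta)=\lceil\delta^{-1}\ln(4/\delta)\rceil .
\]

\begin{theorem}
\label{thm:main}
Let $0<\eps\le W$ and $0<\eta\le1$, and suppose that
\begin{equation}
L\ge\ln(6\Delta^2/\eta),\qquad 4\tau L\le\theta\le\eps,\qquad \delta\le\frac{\tau\eta}{8W}.
\label{eq:params}
\end{equation}
On every network with pairwise valuations, for all split fractions and every initial state, the configuration of {\sc Frictional Bargaining} is an $(\eps,\eta)$-UD solution at all times $t\ge T(\delta)$. With equalities in \eqref{eq:params},
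\[
\delta^{-1}=\frac{32\,W\ln(6\Delta^2/\eta)}{\eps\eta}.
\]
\end{theorem}

For lower bounds, a \emph{$T$-round local algorithm} is any deterministic rule by which each agent computes her part of a configuration from the instance within distance $T$ of her. It may use identifiers and unlimited computation.

\begin{theorem}
\label{thm:hard}
Let $v$ be a rational valuation that is not pairwise, and let $r\in(1/2,1)$ be rational. There are constants $\eps>0$, $\Delta$, $W$ and a family of networks with the following properties. Each agent is a one-exchange agent or has valuation $v$. All split fractions lie in $\{1/2,r,1-r\}$. Each network has an exact integral UD solution. Yet on this family,
\begin{enumerate}[(a)]
\item finding an $(\eps,\eps)$-UD solution is PPAD-hard;
\item every local algorithm that finds one needs $\Omega(n)$ rounds.
\end{enumerate}
\end{theorem}

We now describe the dynamics. Agent $i$ keeps an estimate $a_{ie}\in[-W,W]$ of her best alternative to each contract $e$, and announces it to her partner on $e$. Offers are formed as in (D), except that the first $\theta$ of any surplus is shared equally:
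\[
h^\theta_r(s)=\begin{cases}s&s\le0,\\ s/2&0\le s\le\theta,\\ \theta/2+r(s-\theta)&s\ge\theta.\end{cases}
\]
Let $\sigma(z)=1/(1+e^{-z})$. Let $\xi\in\R^{E_i}$ have independent coordinates with distribution function $\sigma$, and let $\bar\xi$ be $\xi$ with each coordinate clipped to $[-L,L]$.

\begin{table}[t]
\caption{One round of the dynamics, for every agent $i$ and contract $e=(i,j)$}
\label{alg}
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
\hline
\multicolumn{3}{l}{{\sc Frictional Bargaining}$(\theta,\tau,L,\delta)$}\\
\hline
1: & $s_e\leftarrow w_e-a_{ie}-a_{je}$,\quad $m_{ie}\leftarrow a_{ie}+h^\theta_{r_{ie}}(s_e)$ & $j$ makes an offer to $i$\\
2: & $\pi_{ie}\leftarrow\E\,\sigma\big((m_{ie}-\alpha_{ie}(m_i+\tau\bar\xi))/\tau\big)$ & chance that $i$ would accept\\
3: & $\ha_{ie}\leftarrow m_{ie}-\tau\sigma^{-1}(\pi_{ie})$ & the alternative this reveals\\
4: & $a_{ie}\leftarrow(1-\delta)\,\ha_{ie}$ & $i$ announces it, discounted\\
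\hline
\end{tabular}
\end{table}

Line 2 is the probability that $i$ accepts $e$ when she perceives her offers with noise. Line 3 finds the sure alternative that would lead to the same acceptance probability. As the frictions vanish, the rule becomes $a_{ie}\leftarrow\alpha_{ie}(m_i)$, which for one-exchange agents is the undamped dynamics of \cite{BBCKM}.

The \emph{configuration} of a state $a$ consists of the offers in Line 1, the prices $p_{ie}=m_{ie}+(s_e)_-/2$, and the lotteries that choose a bundle from $D_i(m_i+\tau\bar\xi)$, with ties broken in a fixed order. The two prices on a contract sum to $w_e$ because
\begin{equation}
m_{ie}+m_{je}=w_e-(s_e)_- .
\label{eq:sum}
\end{equation}

\noindent{\bf Convergence.} The discount makes the dynamics forget its initial state quickly.

\begin{lemma}
\label{lem:conv}
Suppose all valuations are pairwise. One round maps $[-W,W]^{2|E|}$ into itself and is a contraction with factor $1-\delta$. Let $a^*$ be its fixed point. Every state $a$ with $\|a-a^*\|\le\delta W/2$ satisfies
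\begin{equation}
|a_{ie}-\ha_{ie}|\le2\delta W,\qquad |a_{ie}-\alpha_{ie}(m_i)|\le\tau L+2\delta W\qquad\text{for all } i,e.
\label{eq:resid}
\end{equation}
In particular, \eqref{eq:resid} holds at all times $t\ge T(\delta)$.
\end{lemma}

\noindent{\bf Correctness.} The other two frictions ensure that a nearly stationary state is nearly a solution.

\begin{lemma}
\label{lem:correct}
Suppose all valuations are pairwise and \eqref{eq:params} holds. Then the configuration of any state satisfying \eqref{eq:resid} is an $(\eps,\eta)$-UD solution.
\end{lemma}

The idea is as follows. With noise, the log-odds that an agent accepts a contract are proportional to her gain from it. If the surplus is small, the two sides gain equally, so they accept with nearly the same probability. If it is large, both accept almost surely, however it is split. Bargaining power thus acts only where it cannot disturb market clearing.

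Theorem~\ref{thm:main} follows at once from Lemmas~\ref{lem:conv} and~\ref{lem:correct}.

\begin{remark}
Noise is needed even with equal powers. On $K_{2,3}$ with unit weights and one-exchange agents, the state $a\equiv1/2$ is a fixed point of the frictionless rule. It promises $1/2$ to five agents although only two trades are possible. (So Theorem 1(b) in the arXiv version of \cite{BBCKM} needs a further hypothesis. We do not use it.)
\end{remark}

\begin{remark}
\label{rem:robust}
Theorem~\ref{thm:main} also holds for asynchronous updates, if a round means a period in which every agent updates at least once. Such a period still shrinks $\|a-a^*\|$ by a factor $1-\delta$.

The theorem also gives a randomized FPTAS whenever a demanded bundle and its utility can be computed in polynomial time. Two such computations give $\alpha_{ie}$. By Lemma~\ref{lem:pairwise}(a) below, the quantity averaged in Line 2 varies by a factor of at most $e^{2L}$, and so does one minus it. This factor is polynomial in $\Delta/\eta$. Polynomially many samples therefore give every update to within $\delta^2W/4$, with high probability. These errors move the iterates by at most $\delta W/4$, so Lemma~\ref{lem:conv} applies after $\delta^{-1}\ln(8/\delta)$ rounds. The lotteries are returned as sampling procedures.
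\end{remark}

\begin{corollary}
\label{cor:exist}
Every network with pairwise valuations has an exact UD solution, for all split fractions. Every fully substitutable trading network has an exact integral one.
\end{corollary}

\begin{proof}
The configurations of Theorem~\ref{thm:main} lie in a compact set. Any limit point $(m,p,\mu)$ as $\eps,\eta\to0$ is an exact solution. It has $p_{ie}-m_{ie}=(S_e)_-/2$, which is at most half the absolute margin. Hence $D_i(m_i)\subseteq D_i(p_i)$, by Lemma~\ref{lem:pairwise}(b) below.

In a trading network it thus suffices to find $M\subseteq E$ with $M\cap E_i\in D_i(m_i)$ for all $i$. Let $F_i$ be the sales of $i$. The family $\{B\sd F_i:B\in D_i(m_i)\}$ is $M^\natural$-convex, so its convex hull $Q_i$ is an integral generalized polymatroid. So are $Q=\prod_iQ_i$ and $Q'=\{y\ge0:y_{ie}+y_{je}=1\text{ for all }e\}$. The point with coordinate $x_{ie}$ when $i$ buys $e$, and $1-x_{ie}$ when $i$ sells $e$, lies in $Q\cap Q'$. The intersection of two integral generalized polymatroids is an integral polyhedron \cite{FT}. An integer point of $Q\cap Q'$ gives $M$.
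\end{proof}

\subsection{One-exchange networks}
\label{subsec:one}

Consider the LP that maximizes $\sum_ew_ey_e$ over fractional matchings. Its \emph{gap} $g$ is the difference between the values of its best and second best vertices. The following theorem answers Kanoria's question about natural dynamics in his own terms.

\begin{theorem}
\label{thm:pairing}
Suppose the LP of a one-exchange network has a unique optimum, which is a matching $M^*$. Let $\theta\le\eps$ and
\[
\tau L+4\delta\le\frac{\min(\theta,g/n)}{20n}.
\]
For all split fractions, every initial state and all $t\ge T(\delta)$, the following holds. Each agent matched in $M^*$ receives her unique best offer from her partner, each unmatched agent receives only negative offers, and the earnings $\gamma_i=\max_e(m_{ie})_+$ form a stable outcome with $M^*$ that satisfies \eqref{eq:kanoria}. One can take $\delta^{-1}=O(n/\eps+n^2/g)$.
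\end{theorem}

Without a gap, a bipartite market can still turn its lotteries into actual trades locally.

\begin{propo}
\label{prop:round}
Take an $(\eps,\eta)$-UD solution of a bipartite one-exchange network, with $\eps,\eta<1/2$. A randomized local procedure with $\widetilde O(\log^2(\Delta/\eta)/\eta)$ rounds produces a matching that uses only edges with $y_e>0$. It covers each agent with $\gamma_i>\eps$ with probability at least $1-4\eta$.
\end{propo}

Finally, at fixed $\eta$, the dependence of Theorem~\ref{thm:main} on each of $1/\eps$ and $\log\Delta$ is optimal up to logarithmic factors in that quantity.

\begin{propo}
\label{prop:lower}
On one-exchange networks with any split fractions, a local algorithm for $(\eps,1/10)$-UD solutions needs $\Omega(1/\eps)$ rounds, even when $\Delta=3$. For $\eps=1/10$ it needs $\Omega(\log\Delta/\log\log\Delta)$ rounds.
\end{propo}

\section{Proofs of Lemmas \ref{lem:conv} and \ref{lem:correct}}
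\label{sec:proofs}

The pairwise property enters through the following lemma.

\begin{lemma}
\label{lem:pairwise}
Let $v$ be pairwise.
\begin{enumerate}[(a)]
\item $|\alpha_e(q)-\alpha_e(q')|\le\|q-q'\|$ for all $q,q'$ and $e$.
\item If $A\in D(q)$ and $|q'_e-q_e|\le\frac12|q_e-\alpha_e(q)|$ for all $e$, then $A\in D(q')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $\alpha_e$ is continuous and piecewise linear. Outside finitely many hyperplanes, the two maxima in \eqref{eq:alpha} are attained by unique bundles $A\not\ni e$ and $B\ni e$. There the gradient is $\mathbf 1_A-\mathbf 1_{B\setminus\{e\}}$. Resetting $q_e$ to $\alpha_e(q)$ makes the demand set exactly $\{A,B\}$. So the gradient has $\ell_1$ norm $|A\sd B|-1\le1$.

(b) The polyhedron $P=\{q:A\in D(q)\}$ has nonempty interior. It is defined by the inequalities $u(A;q)\ge u(B;q)$ for $B\ne A$. Their normals have distinct supports, so no two are parallel. At a generic point of a facet exactly one inequality is tight, and the demand set is $\{A,B\}$. Hence $P$ is already defined by the inequalities with $|A\sd B|\le2$.

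Take such a $B$. For each $e\in A\sd B$, optimality of $A$ gives $u(A;q)-u(B;q)\ge|q_e-\alpha_e(q)|$. As there are at most two such $e$,
\[
u(A;q)-u(B;q)\ \ge\sum_{e\in A\sd B}\tfrac12|q_e-\alpha_e(q)|\ \ge\sum_{e\in A\sd B}|q'_e-q_e| .
\]
So the inequality for $B$ holds at $q'$, and $q'\in P$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conv}]
The offer $m_{ie}$ is a continuous piecewise linear function of $(a_{ie},a_{je})$. Its gradient is $(1-h',-h')$, where $h'\in[0,1]$ is a slope of $h^\theta_{r_{ie}}$. So $a\mapsto m$ is non-expansive.

For a real $z$ and a bounded random variable $X$, define
\[
\psi(z,X)=z-\tau\sigma^{-1}(\E Z),\qquad Z=\sigma\big((z-X)/\tau\big).
\]
This is nondecreasing in $X$. It is also nondecreasing in $z$, since by Jensen's inequality
\[
\frac{\partial\psi}{\partial z}=1-\frac{\E[Z(1-Z)]}{\E Z\,(1-\E Z)}\ge0 .
\]
For a constant $c$ we have $\psi(z+c,X+c)=\psi(z,X)+c$ and $\psi(z,c)=c$. It follows that
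\[
|\psi(z,X)-\psi(z',X')|\le\max\big(|z-z'|,\sup|X-X'|\big),\qquad \inf X\le\psi(z,X)\le\sup X .
\]
Now $\ha_{ie}=\psi\big(m_{ie},\alpha_{ie}(m_i+\tau\bar\xi)\big)$. By Lemma~\ref{lem:pairwise}(a), the map $a\mapsto\ha$ is non-expansive, $|\ha_{ie}|\le W$, and $|\ha_{ie}-\alpha_{ie}(m_i)|\le\tau L$. Thus one round is a contraction with factor $1-\delta$.

At the fixed point, $\|a^*-\ha^*\|=\delta\|\ha^*\|\le\delta W$. Therefore $\|a-\ha\|\le\delta W+2\|a-a^*\|$, which gives \eqref{eq:resid}. Finally, after $t\ge T(\delta)$ rounds the distance to $a^*$ is at most $2W(1-\delta)^t\le\delta W/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:correct}]
Put $\rho=\tau L$ and $\zeta=2\delta W$. By \eqref{eq:params}, $\zeta\le\tau\eta/4\le\rho\le\theta/4$. So $|a_{ie}-\alpha_{ie}(m_i)|\le2\rho$.

\emph{Division.} We have $|h_r^\theta-h_r|\le\theta/2$. Also, $a_{ie}+h_r(w_e-a_{ie}-a_{je})$ is non-expansive in $(a_{ie},a_{je})$. The error in (D) is therefore at most $\theta/2+2\rho\le\eps$.

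\emph{Stability.} Clearly $p_{ie}\ge m_{ie}$. A bundle $A$ in the support of $\mu_i$ is demanded at some $q$ with $\|q-m_i\|\le\rho\le\eps$. By Lemma~\ref{lem:pairwise}(a), $|\alpha_{ie}(q)-a_{ie}|\le3\rho$. If $s_e<0$, then $m_{ie}-a_{ie}=s_e$. Hence, for every $e$,
\[
|q_e-\alpha_{ie}(q)|\ge\big((s_e)_--4\rho\big)_+ .
\]
By Lemma~\ref{lem:pairwise}(b), $A$ is demanded at the vector $q'_e=q_e+\frac12\big((s_e)_--4\rho\big)_+$. This vector is within $3\rho\le\eps$ of $p_i$.

\emph{Clearing.} By Lines 1 and 3,
\[
\big|\sigma^{-1}(\pi_{ie})-h^\theta_{r_{ie}}(s_e)/\tau\big|=|a_{ie}-\ha_{ie}|/\tau\le\zeta/\tau\le\eta/4 .
\]
If $s_e\le\theta$, then $h_r^\theta(s_e)$ does not depend on $r$, so the log-odds of $i$ and $j$ differ by at most $\eta/2$. Since $\ln\sigma$ is $1$-Lipschitz, $\pi_{ie}/\pi_{je}\le e^{\eta/2}\le1+\eta$. If $s_e>\theta$, both log-odds are at least $(\theta/2-\zeta)/\tau\ge L$. Then $\pi_{ie}/\pi_{je}\le1+e^{-L}\le1+\eta$ again.

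Since $\alpha_{ie}$ ignores coordinate $e$,
\[
\pi_{ie}=\Pr\big[m_{ie}+\tau\xi_e>\alpha_{ie}(m_i+\tau\bar\xi)\big].
\]
When $\xi=\bar\xi$, this event coincides almost surely with the event that $\mu_i$ selects $e$. So
\[
|x_{ie}-\pi_{ie}|\le\Pr[\xi\ne\bar\xi]\le2\Delta e^{-L}\le\eta/(3\Delta).
\]
Thus $x_{ie}\le(1+\eta)x_{je}+\eta/\Delta$. The same holds with $i$ and $j$ exchanged, which gives (C).
\end{proof}

\section{The Pairwise Property is Critical}
\label{sec:critical}

We prove Theorem~\ref{thm:hard}. A non-pairwise agent ties three prices together, so she can add two signals. Unequal powers give signals a direction. The reason is that an agent responds only to her closest alternative, so a more distant partner can observe her earnings without affecting them.

Put $\beta=r/(1-r)>1$, and let $W_v>0$ bound the marginal values of $v$. Choose $q^\circ$ with $D(q^\circ)=\{A,B\}$ and $|A\sd B|\ge3$. The set of such vectors is a relatively open rational polyhedron, so we may take $q^\circ$ rational. Write $K=A\sd B$, $A'=A\setminus B$ and $B'=B\setminus A$.

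We choose four constants in order: integers
\[
\kappa>|K|+500\beta^2+\frac{28\beta}{\beta-1},\qquad N>200\beta\kappa,
\]
a small rational $\omega>0$, and a bound $W$ larger than $W_v+\max_e|w_e|$. All agents except the \emph{centers} defined below are one-exchange agents. For such an agent we write $\gamma_u=\max_e(m_{ue})_+$. Split fractions are $1/2$ unless stated otherwise. Each contract is labeled \emph{active} or \emph{idle}, according to whether we intend it to be signed.

\subsection{The construction}

\paragraph{Centers.} A center has valuation $v$. Each of her contracts outside $K$ is \emph{frozen}, and leads to a private leaf. It is active with weight $4W_v$ if it lies in $A\cap B$, and idle with weight $-2W_v$ otherwise. A leaf has best alternative $0$. So in an exact solution the center's offer is above $W_v$ in the first case and below $-W_v$ in the second. She therefore acts on $K$ with the valuation $v'(C)=v(C\cup(A\cap B))$.

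The contracts in $K$ are \emph{ports}. Those in $A'$ are active and those in $B'$ are idle. For $q\in\R^K$, the utility of $A'$ minus that of $B'$ is
\[
\Phi(q)=\sum_{e\in A'}(q_e-q^\circ_e)-\sum_{e\in B'}(q_e-q^\circ_e).
\]
In some neighborhood $U$ of $q^\circ|_K$, the bundles $A'$ and $B'$ are strictly better than all others. For $q\in U$, the center's margin is $\Phi(q)$ on active ports and $-\Phi(q)$ on idle ports.

\paragraph{Springs.} A spring joins several agents, its \emph{terminals}, through new \emph{internal} agents. Each internal agent has one active and one idle contract. Terminals meet the spring only in idle contracts. A \emph{dummy} terminal is a new agent with no other contract. A spring has a \emph{level} $\ell\in[1,\beta]$, and is of one of two kinds.
\begin{itemize}
\item An \emph{anchor} is an alternating path with $N$ idle contracts, from a terminal to a dummy. We put $\Lambda=\omega\ell$.
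\item An \emph{adder} has a center and a bias $c\in\{-1,0,1\}$. Each port begins an alternating path that passes through at least one internal agent and ends at a terminal. At most three paths end at non-dummy terminals, which need not be distinct. The lengths are chosen so that the paths contain $\kappa-1$ idle contracts other than ports. We put $\Lambda=\omega(\ell+c/\kappa)$.
\end{itemize}

Each of these one-exchange agents has a \emph{nominal earning} $\gamma^\circ_u$. It is $1$ for internal agents and $0$ for dummies. For other terminals it is defined below and lies in $[0,(1+\beta)\omega]$. A non-port contract $(u,u')$ on the paths has weight $\gamma_u^\circ+\gamma_{u'}^\circ$ if it is active, and $\gamma_u^\circ+\gamma_{u'}^\circ-\Lambda$ if it is idle. Port $e$ has weight $q^1_e+1$, where $q^1$ is $q^\circ|_K$ with one coordinate shifted so that $\Phi(q^1)=\Lambda$.

Given earnings $\gamma$, the \emph{gap} of an idle non-port contract $e=(u,u')$ is $\gamma_u+\gamma_{u'}-w_e$. An adder has one more gap, $\Phi(q)$, where $q_e=w_e-\gamma_{u_e}$ and $u_e$ is the internal agent on port $e$. In terms of the displacements $d_u=\gamma_u-\gamma_u^\circ$, these gaps are
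\[
\Lambda+d_u+d_{u'}\qquad\text{and}\qquad\Lambda-\sum_{e\in A'}d_{u_e}+\sum_{e\in B'}d_{u_e}.
\]
Suppose each active contract between internal agents is split exactly, that is, $d_u+d_{u'}=0$. Then the internal displacements cancel in the sum of the gaps. With $k=N$ for an anchor and $k=\kappa$ for an adder,
\begin{equation}
\text{mean gap}=\Lambda+\frac1k\sum_{\text{terminals }t}d_t ,
\label{eq:mean}
\end{equation}
where terminals are counted with multiplicity.

Call terminal earnings \emph{admissible} if dummies earn $0$ and all other terminals have $|d_t|\le(1+\beta)\omega$. The mean gap is then within $7\beta\omega/\kappa$ of $\omega\ell$, and in particular it is positive. Working inward from the terminals and using \eqref{eq:mean}, we can extend admissible terminal earnings so that active contracts between internal agents are split exactly and all gaps are equal. We call this the \emph{even extension}.

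Consider any extension with exact splits and nonnegative gaps. By \eqref{eq:mean} all its gaps are $O(\omega)$, and hence so are all its displacements. The implied constants depend only on $\beta$, $\kappa$ and $N$. We fix $\omega$ so small that in every such extension,
\begin{equation}
\text{every internal earning exceeds every gap, and } q\in U.
\label{eq:small}
\end{equation}

\paragraph{Gates.} A gate consists of two agents, called $+$ and $-$, with levels $\ell^+$ and $\ell^-$. Their nominal earnings are $\omega(1+\ell^\pm)$. They share an active contract whose weight is the sum of these, with split fractions in the ratio $\ell^+:\ell^-$. The \emph{signal} $z$ of the gate is the displacement of its $+$ agent divided by $\omega$.

The $+$ agent is the terminal of an anchor of level $\ell^+$. The $-$ agent is a terminal of an adder of level $\ell^-$. Two further terminals of this adder are the \emph{inputs} of the gate, and any others are dummies. There are two types of gate.
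\begin{itemize}
\item An \emph{inner} gate has $\ell^+=\ell^-=(1+\beta)/2$. Its inputs are $+$ agents of outer gates, or dummies.
\item An \emph{outer} gate has $\ell^+=1$ and $\ell^-=\beta$, so its split fractions are $1-r$ and $r$. Its inputs are agents of inner gates, of either sign.
\end{itemize}
Thus an adder that uses an agent as an input has a level at least $(\beta-1)/2$ above that agent's own level.

Let $Y$ be the bias of the gate's adder plus one term for each input. The term is $\pm z'$ for the $\pm$ agent of a gate with signal $z'$, and $0$ for a dummy. A \emph{circuit network} is a finite collection of gates in which each agent is used as an input at most twice. Its degrees are bounded, and its weights come from a fixed finite set.

\subsection{Solutions compute the gates}

Let $\clip(Y)=\max(-1,\min(1,Y))$, and consider the equation
\begin{equation}
\frac1{\ell^-}\min\Big(1-z,\ \frac{Y-z}{\kappa}\Big)=\frac1{\ell^+}\min\Big(1+z,\ \frac zN\Big).
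\label{eq:gate}
\end{equation}

\begin{lemma}
\label{lem:clip}
For $|Y|\le5\beta$, equation \eqref{eq:gate} has a unique solution $z$. It is continuous in $Y$ and lies within $1/100$ of $\clip(Y)$.
\end{lemma}

\begin{proof}
The left side is strictly decreasing in $z$, the right side is strictly increasing, and both are continuous in $(z,Y)$. So it suffices to compare them at $z=\clip(Y)\pm t$, where $t=1/100$.

At $\clip(Y)+t$, the left side is at most $-t/(\beta\kappa)$ and the right side is at least $-2/N$, which is larger. Now take $z=\clip(Y)-t$. If $Y\ge-1$, the left side is at least $t/(\beta\kappa)$ and the right side is at most $2/N$. If $Y<-1$, the left side is at least $-5\beta/\kappa$ and the right side is at most $-t/\beta$. In both cases the left side is larger.
\end{proof}

\begin{lemma}
\label{lem:gates}
In every exact UD solution of a circuit network, each gate has $|Y|\le5\beta$ and satisfies \eqref{eq:gate}. Every circuit network has an exact integral UD solution.
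\end{lemma}

\begin{proof}
Take an exact solution, and write $x_e$ for the common signing probability of $e$. By (D), every offer is at most $w_e+W_v<W$. So a one-exchange agent $u$ signs at most one contract, and she signs one surely if $\gamma_u>0$. For $e=(i,u)$, condition (D) gives $\gamma_u=\max(\alpha_{ue},m_{ue})=\alpha_{ue}+r_{ue}(S_e)_+$, and hence
\begin{equation}
m_{ie}=w_e-\gamma_u.
\label{eq:unitoffer}
\end{equation}
For a contract between two one-exchange agents, it follows that $\gamma_u+\gamma_{u'}\ge w_e$, with equality if $x_e>0$.

\emph{Step 1: exactly the active contracts are signed.} Fix a spring. A \emph{plan} consists of signing probabilities for the contracts on its paths and, for an adder, a consistent lottery $C\subseteq K$ for the center. Let $x(u)$ be the total probability of these contracts at $u$. We compare the actual plan with the intended plan, which signs just the active contracts. Both have $x(u)\le1$ at internal agents. For any earnings $\gamma'$, with $q'_e=w_e-\gamma'_{u_e}$, the value $\E v'(C)+\sum_ew_ex_e$ of a plan equals
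\[
\E\Big[v'(C)+\sum_{e\in C}q'_e\Big]+\sum_{u\text{ internal}}\gamma'_u\,x(u)+\sum_{t\text{ terminal}}\gamma'_t\,x(t)+\sum_{\substack{e=(u,u')\\ \text{non-port}}}(w_e-\gamma'_u-\gamma'_{u'})\,x_e .
\]
For an anchor, the terms involving $C$ are absent.

First let $\gamma'$ be the actual earnings. The actual plan maximizes the first and second terms. It makes the fourth term zero, which is its maximum. Its third term is nonnegative, while that of the intended plan is zero. So the actual plan is worth at least as much as the intended one.

Next let $\gamma'$ be the even extension of zero terminal earnings, which are admissible. The third term vanishes for all plans. All gaps and internal earnings are positive, and $q'\in U$. So the intended plan maximizes the other three terms, and no other plan does. The two plans therefore coincide.

Hence gate agents sign no spring contracts, and dummies earn $0$. The two earnings in a gate sum to at least its weight, which is positive. So its contract is signed surely, and the earnings sum to exactly its weight. Both are nonnegative, which gives $|z|\le1+\beta$. Thus all terminal earnings are admissible, and $|Y|\le3+2\beta\le5\beta$.

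\emph{Step 2: the gaps in a spring are equal.} Active contracts between internal agents are split exactly. All gaps are nonnegative, including $\Phi(q)$, because the center demands $A'$. So \eqref{eq:small} holds.

An internal agent $u$ is offered $\gamma_u$ on her active contract. If her idle contract is not a port, its offer is $\gamma_u$ minus its gap, by \eqref{eq:unitoffer}. If it is a port, the center's margin on it is $-\Phi(q)\le0$. By (D) its surplus is then $-\Phi(q)$, and $u$ is offered $\gamma_u-\Phi(q)$. In both cases, by \eqref{eq:small}, the margin of $u$ on her active contract equals the adjacent gap. The center's margin on an active port is $\Phi(q)$.

With split fractions $1/2$, condition (D) makes the two margins on each active contract equal. So all gaps in the spring equal the mean gap \eqref{eq:mean}.

\emph{Step 3: the gate equation.} The margin of a gate agent on her active contract is the minimum of her earning and the gaps of the springs that touch her. Adders that use her as an input have larger gaps than her own spring, since $14\beta/\kappa<(\beta-1)/2$. So the margins of the $-$ and $+$ agents are
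\[
\omega\Big[\ell^-+\min\Big(1-z,\frac{Y-z}\kappa\Big)\Big]\qquad\text{and}\qquad\omega\Big[\ell^++\min\Big(1+z,\frac zN\Big)\Big].
\]
By (D) they are in the ratio $\ell^-:\ell^+$, which is \eqref{eq:gate}.

\emph{Existence.} By Lemma~\ref{lem:clip} and Brouwer's theorem, there are signals in $[-2,2]$ that satisfy \eqref{eq:gate} at all gates. Give the gate agents the corresponding earnings, which are nonnegative and admissible. Take the even extension on each spring, and sign the active contracts.

Define the offers made by these one-exchange agents by \eqref{eq:unitoffer}. A center offers $\gamma_{u_e}$ on an active port and $\gamma_{u_e}-\Phi(q)$ on an idle port. Her alternative to a frozen contract depends only on her port offers, so (D) defines both offers on that contract. The margins computed in Steps 2 and 3 verify (D) on the other active contracts. On each other idle contract, the surplus and both margins equal minus the corresponding gap, so (D) holds there too.

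On each contract, set the price of one side equal to her offer, choosing the center if there is one. The price of the other side $u$ is then $\gamma_u$. Every agent demands her active contracts both at her offers and at these prices, so (S) holds.
\end{proof}

\begin{lemma}
\label{lem:robust}
There is $\eps>0$, depending only on $v$ and $r$, such that in every $(\eps,\eps)$-UD solution of a circuit network, each gate has $|z-\clip(Y)|\le1/50$.
\end{lemma}

\begin{proof}
For a given gate, Steps 1--3 involve only the springs that touch it, the gates those springs touch, and the springs that touch these gates. So they use the conditions on offers and lotteries only within some fixed distance $R$ of the gate.

Suppose the lemma fails for a sequence $\eps\to0$. There are finitely many labeled balls of radius $R+2$, so we may assume that the ball around the offending gate is always the same. Offers are bounded, by (D). Pass to a subsequence along which the offers and lotteries in the ball converge. A bundle with positive limiting probability is demanded at the limiting offers. So the limit satisfies the exact conditions within distance $R$, and has $|z-\clip(Y)|\ge1/50$. This contradicts Steps 1--3 and Lemma~\ref{lem:clip}.
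\end{proof}

\subsection{Proof of Theorem \ref{thm:hard}}

The family consists of all circuit networks, with $\eps$ as in Lemma~\ref{lem:robust}. Exact integral solutions exist by Lemma~\ref{lem:gates}.

(a) We reduce from {\sc Pure-Circuit}, which is PPAD-complete \cite{DFHM}. An instance is a set of nodes, each the output of exactly one constraint. One must assign each node a value in $\{0,1,\bot\}$ so that the constraints hold. They are of two types.
\begin{itemize}
\item NOR has two inputs and one output. If both inputs are $0$, the output is $1$. If either input is $1$, the output is $0$.
\item PURIFY has one input and two outputs. At least one output is in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs equal it.
\end{itemize}
By copying nodes through trees of PURIFY constraints, we may assume that each node is an input of at most one constraint.

For each node $k$, build an inner gate with signal $z_k$ and an outer gate with signal $Z_k$. Choose their inputs and biases as follows.
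\begin{center}
\begin{tabular}{lcc}
\hline
Node $k$ is & inner gate & outer gate\\
\hline
the output of NOR$(i,j)$ & $Y=Z_i+Z_j+1$ & $Y=-2z_k$\\
the first output of PURIFY$(i)$ & $Y=2Z_i+1$ & $Y=2z_k$\\
the second output of PURIFY$(i)$ & $Y=2Z_i-1$ & $Y=2z_k$\\
\hline
\end{tabular}
\end{center}
Given an $(\eps,\eps)$-UD solution, assign $k$ the value $1$ if $Z_k\ge0.9$, the value $0$ if $Z_k\le-0.9$, and $\bot$ otherwise.

By Lemma~\ref{lem:robust}, all signals lie in $[-1.02,1.02]$. Moreover, if the inner gate of $k$ has $|Y|\ge0.8$, then $|Z_k|\ge0.98$. The sign of $Z_k$ is then that of $Y$ for PURIFY, and the opposite for NOR.

For NOR, two inputs of value $0$ give $Y\le-0.8$, and an input of value $1$ gives $Y\ge0.88$. For PURIFY, the first output is $1$ if $Z_i\ge0$, and the second is $0$ if $Z_i\le0$. If $|Z_i|\ge0.9$, both inner gates have $|Y|\ge0.8$ with the sign of $Z_i$. So all constraints hold. The network has linear size, which completes the reduction.

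(b) Take a chain of gates that are alternately inner and outer. The first has dummy inputs and bias $c=\pm1$. Each later gate has $Y$ equal to twice the previous signal. By Lemma~\ref{lem:robust} and induction, every signal is within $1/50$ of $c$. The networks for $c=1$ and $c=-1$ differ only in the first adder, which is at distance $\Omega(n)$ from the last gate. The $+$ agent of the last gate must output different offers in the two networks, so she needs $\Omega(n)$ rounds. \qed

\paragraph{Further directions.}
We do not know whether the factor $1/\eta$ in Theorem~\ref{thm:main} is necessary. We also do not know whether a time-invariant rule without tuned parameters can have exact solutions as its fixed points and still converge at a size-independent rate. Finally, the reduction uses unequal powers to close feedback loops, and it leaves open the complexity of non-pairwise markets with equal powers.

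\begin{thebibliography}{99}\small

\bibitem{Azar} Y.~Azar, B.~Birnbaum, L.~E.~Celis, N.~R.~Devanur and Y.~Peres. Convergence of local dynamics to balanced outcomes in exchange networks. \emph{FOCS}, 2009.

\bibitem{BK} E.~Baldwin and P.~Klemperer. Understanding preferences: ``demand types'', and the existence of equilibrium with indivisibilities. \emph{Econometrica} 87, 2019.

\bibitem{BBCKM} M.~Bayati, C.~Borgs, J.~Chayes, Y.~Kanoria and A.~Montanari. Bargaining dynamics in exchange networks. \emph{J.\ Economic Theory} 156, 2015. arXiv:1004.2079.

\bibitem{BGKNT} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali. Simple deterministic approximation algorithms for counting matchings. \emph{STOC}, 2007.

\bibitem{CCLV} N.~Cheung, T.~Chin, G.~Liu and C.~Vinzant. Valuated delta matroids and principal minors of Hermitian matrices. arXiv:2507.16275, 2025.

\bibitem{CookY} K.~S.~Cook and T.~Yamagishi. Power in exchange networks: a power-dependence formulation. \emph{Social Networks} 14, 1992.

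\bibitem{DFHM} A.~Deligkas, J.~Fearnley, A.~Hollender and T.~Melissourgos. Pure-Circuit: tight inapproximability for PPAD. arXiv:2209.15149. Preliminary version in \emph{FOCS}, 2022.

\bibitem{FGK} L.~Farczadi, K.~Georgiou and J.~K\"onemann. Network bargaining with general capacities. arXiv:1306.4302, 2013.

\bibitem{Fearnley} J.~Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217, 2026.

\bibitem{FGLT} S.~Finster, P.~W.~Goldberg, E.~Lock and M.~Tullii. Decentralized dynamics in trading networks. arXiv:2602.20868, 2026.

\bibitem{Fischer} M.~Fischer. Improved deterministic distributed matching via rounding. \emph{DISC}, 2017.

\bibitem{FT} A.~Frank and \'E.~Tardos. Generalized polymatroids and submodular flows. \emph{Mathematical Programming} 42, 1988.

\bibitem{GS} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. \emph{J.\ Economic Theory} 87, 1999.

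\bibitem{HKNOW} J.~W.~Hatfield, S.~D.~Kominers, A.~Nichifor, M.~Ostrovsky and A.~Westkamp. Stability and competitive equilibrium in trading networks. \emph{J.\ Political Economy} 121, 2013.

\bibitem{HKNOW2} J.~W.~Hatfield, S.~D.~Kominers, A.~Nichifor, M.~Ostrovsky and A.~Westkamp. Full substitutability. \emph{Theoretical Economics} 14, 2019.

\bibitem{Kanoria} Y.~Kanoria. An FPTAS for bargaining networks with unequal bargaining powers. \emph{WINE}, 2010. arXiv:1008.0212.

\bibitem{KC} A.~S.~Kelso and V.~P.~Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica} 50, 1982.

\bibitem{KT} J.~Kleinberg and \'E.~Tardos. Balanced outcomes in social exchange networks. \emph{STOC}, 2008.

\bibitem{KMW} F.~Kuhn, T.~Moscibroda and R.~Wattenhofer. Local computation: lower and upper bounds. \emph{J.\ ACM} 63, 2016.

\bibitem{Lock} E.~Lock, B.~P.~Evans, E.~Kreacic, S.~Bhatt, A.~Koppel, S.~Ganesh and P.~W.~Goldberg. Decentralized convergence to equilibrium prices in trading networks. \emph{AAAI}, 2025. arXiv:2412.13972.

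\bibitem{MP} R.~D.~McKelvey and T.~R.~Palfrey. Quantal response equilibria for normal form games. \emph{Games and Economic Behavior} 10, 1995.

\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Rochford} S.~C.~Rochford. Symmetrically pairwise-bargained allocations in an assignment market. \emph{J.\ Economic Theory} 34, 1984.

\bibitem{SF} A.~Soleymani and G.~Farina. A quasipolynomial algorithm for $\ell_\infty$ contractions. arXiv:2610.30122, 2026.

\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:pairing}}
\label{app:pairing}

Put $\nu=\tau L+4\delta$ and $\lambda=g/(2n)$. We may assume $E\ne\emptyset$, so that $n\ge2$ and $g\le1$. The hypothesis gives
\begin{equation}
(4n+5)\nu<\min(\theta/2,\lambda).
\label{eq:budget}
\end{equation}

\paragraph{A strictly stable reference point.} Lower the weights on $M^*$ by $2\lambda$ and raise all others by $\lambda$. The advantage of $M^*$ over any other vertex of the LP falls by at most $3\lambda n/2<g$, so $M^*$ stays optimal. Take a dual optimum for the new weights, and add $\lambda$ at every matched agent. By complementary slackness, the resulting vector $\gamma^*$ satisfies
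\begin{align*}
&\gamma^*_i\ge\lambda\ \text{ if $i$ is matched}, &&\gamma_i^*+\gamma_j^*=w_e\ \text{ for }e=(i,j)\in M^*,\\
&\gamma^*_i=0\ \text{ if $i$ is unmatched}, &&\gamma_i^*+\gamma_j^*\ge w_e+\lambda\ \text{ for }e=(i,j)\notin M^*.
\end{align*}

\paragraph{Margins.} Fix $t\ge T(\delta)$, and write $\alpha_{ie}=\alpha_{ie}(m_i)$. By Lemma~\ref{lem:conv} with $W=2$, we have $|a_{ie}-\alpha_{ie}|\le\nu$. Hence $m_{ie}\le w_e-a_{je}\le1+\nu<2$, and $\alpha_{ie}=\max_{f\ne e}(m_{if})_+$.

The margin $d_{ie}=m_{ie}-\alpha_{ie}$ is within $\nu$ of $h^\theta_{r_{ie}}(s_e)$. Since $\min(h_r^\theta(s),\theta/2)$ does not depend on $r$,
\begin{equation}
|\min(d_{ie},\theta/2)-\min(d_{je},\theta/2)|\le2\nu .
\label{eq:transfer}
\end{equation}
Also $\gamma_j=m_{je}+(d_{je})_-$, and $(d_{je})_-$ is within $\nu$ of $(s_e)_-$. With \eqref{eq:sum} this gives
\begin{equation}
|m_{ie}-(w_e-\gamma_j)|\le\nu .
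\label{eq:offer}
\end{equation}
Put $z_i=\gamma_i-\gamma_i^*$. By \eqref{eq:offer}, $z_i+z_j\ge-\nu$ for $(i,j)\in M^*$.

\medskip\noindent{\bf Claim:} $d_{ie}>3\nu$ for every $e\in M^*$ and each endpoint $i$ of $e$.

For $u\ge0$, call an agent $i$ \emph{$u$-weak} if she is matched by some $e\in M^*$, with $d_{ie}\le u$ and $z_i\ge-\nu$. If the claim fails at $e$, both margins on $e$ are at most $5\nu$ by \eqref{eq:transfer}. So one endpoint is $5\nu$-weak.

Suppose $i$ is $u$-weak and $u+4\nu<\min(\theta/2,\lambda)$. We find a $(u+4\nu)$-weak agent $l$ with $z_l>z_i$. By \eqref{eq:budget} this step can be repeated $n$ times, giving $n+1$ distinct agents. That contradiction proves the claim.

We have $\gamma_i\ge\lambda-\nu>u$ and $\gamma_i=\alpha_{ie}+(d_{ie})_+\le\alpha_{ie}+u$. So $\alpha_{ie}>0$, and $\alpha_{ie}=m_{if}$ for some $f=(i,k)\notin M^*$. Then $m_{if}\ge\gamma_i-u$, so $d_{if}\ge-u$. By \eqref{eq:offer},
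\[
z_i+z_k\le u+\nu-\lambda .
\]
Hence $z_k\le u+2\nu-\lambda<0$. So $\gamma_k^*>0$, and $k$ is matched by some $e'=(k,l)\in M^*$. We get
\[
z_l\ge-\nu-z_k\ge z_i+\lambda-u-2\nu>z_i .
\]
By \eqref{eq:transfer}, $d_{kf}\ge-u-2\nu$. Since $\alpha_{ke'}\ge m_{kf}$ and $\alpha_{kf}\ge m_{ke'}$, we have $d_{ke'}\le-d_{kf}\le u+2\nu$. A second use of \eqref{eq:transfer} gives $d_{le'}\le u+4\nu$, as required.

\paragraph{Conclusion.} Let $e=(i,j)\in M^*$. By the claim, $m_{ie}=\gamma_i$ is positive and exceeds every other offer to $i$ by more than $3\nu$. The claim also gives $s_e>0$, so $\gamma_i+\gamma_j=w_e$ by \eqref{eq:sum}.

Weights are positive, so every $f=(i,k)\notin M^*$ has a matched endpoint, say $i$. Then $\gamma_i>m_{if}+3\nu\ge w_f-\gamma_k$, which is stability. Moreover $d_{if}<-3\nu$, so $d_{kf}<0$ by \eqref{eq:transfer}. An unmatched agent thus has only negative margins. Her best offer must then be negative, and she earns $0$.

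Finally, let $e=(i,j)\in M^*$. Since $s_e>0$, the earning $\gamma_i$ is within $\theta/2$ of $a_{ie}+r_{ie}(w_e-a_{ie}-a_{je})$. By \eqref{eq:offer}, $|a_{ie}-b_{ie}|\le2\nu$, and likewise for $j$. So the error in \eqref{eq:kanoria} is at most $\theta/2+2\nu\le\eps$. \qed

\section{Remaining proofs for one-exchange networks}
\label{app:one}

\begin{proof}[Proof of Lemma \ref{lem:dict}]
By (D), $m_{ie}$ is within $\eps$ of $w_e-\alpha_{je}-r_{je}(S_e)_+\le1$. All vectors within $\eps$ of $m_i$ therefore have coordinates below $2$. So supported bundles have size at most one, and $\gamma_i=\max(\alpha_{ie},m_{ie})$. Using (D) again,
\[
|\gamma_i-\alpha_{ie}-r_{ie}(S_e)_+|\le\eps,\qquad |m_{ie}-(w_e-\gamma_j)|\le2\eps .
\]
The second inequality gives (a), and also $|\alpha_{ie}-b_{ie}|\le2\eps$.

If $x_{ie}>0$, then $m_{ie}\ge\gamma_i-2\eps$ by (S). This gives $\gamma_i+\gamma_j\le w_e+4\eps$ and, by (D), $S_e\ge-3\eps$. So $|\gamma_i-\alpha_{ie}-r_{ie}S_e|\le4\eps$. Replacing $\alpha$ by $b$ costs at most $2\eps$, which proves (b).

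If $\gamma_i>\eps$, the empty bundle is not supported, so $\sum_ex_{ie}=1$. Summing (C) over $E_i$ gives (c).

With $\eps=\eta=0$, parts (a)--(c) show that an exact integral solution yields a UD solution of \cite{Kanoria}. Conversely, given such a solution $(\gamma,M)$, let each agent sign her edge of $M$, if she has one. Put $m_{ie}=w_e-\gamma_j$ and $p_{ie}=(w_e+\gamma_i-\gamma_j)/2$. Then $\alpha_{ie}=b_{ie}$, which equals $\gamma_i$ for $e\notin M$. Also $m_{ie}\le p_{ie}\le\gamma_i$, with equality on $M$. Conditions (D), (S) and (C) follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
We use a randomized form of bit-by-bit rounding \cite{Fischer}. The \emph{load} of agent $i$ is $\sum_{e\in E_i}y_e$. Let $k_0=\lceil\log_2(\Delta/\eta)\rceil$ and $\phi=\eta/(2k_0)$. Round each $y_e$ down to a multiple of $2^{-k_0}$. This lowers each load by at most $\eta$.

For $k=k_0,\dots,1$, call an edge \emph{odd} if $y_e$ is an odd multiple of $2^{-k}$. Each agent pairs up her odd edges, leaving at most one over. This splits the odd edges into trails, and closed trails have even length. Mark each odd edge independently with probability $\phi$. The unmarked edges form runs along the trails. On each run of length at most $\ell$, add and subtract $2^{-k}$ alternately, choosing one of the two patterns by a fair coin. Subtract $2^{-k}$ from all other odd edges. Here $\ell=O(\phi^{-1}\log\phi^{-1})$ is chosen so that a given edge lies in a longer run with probability at most $\phi$. The stage takes $O(\ell)$ rounds.

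The sum over a pair of edges never increases. An agent with a leftover edge had load at most $1-2^{-k}$. So $y$ remains a fractional matching. Each odd edge goes up with probability at least $(1-2\phi)/2$, so its expected loss is at most $2\phi2^{-k}\le2\phi y_e$. Each expected load thus falls by at most $2\phi$ per stage, and by at most $\eta$ in all. The final $y$ is a matching, and Lemma~\ref{lem:dict}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Take a complete binary tree. Edges to leaves have weight $c\in\{1/3,2/3\}$, and all others have weight $1$. Put $c_0=0$, $c_1=c$ and $c_{k+1}=1-c_k$ for $k\ge1$. We show by induction, using Lemma~\ref{lem:dict}, that every non-root node $u$ at height $k$ has
\[
|\gamma_u-c_k|\le10(k+1)\eps .
\]
The lower bound is trivial for leaves. For other nodes it follows from part (a), applied to an edge to a child.

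For the upper bound, suppose first that $u$ does not choose her parent surely. Then either $\gamma_u\le\eps$, or she chooses some child with positive probability. By part (b), $\gamma_u\le c_k+10k\eps+4\eps$ in both cases. Suppose next that $u$ chooses her parent surely. Her sibling $u'$ does not, since otherwise (C) would make the parent choose each of them with probability above $1/2$. Parts (a) and (b), applied to the two edges at the parent, give $\gamma_u\le\gamma_{u'}+6\eps$. This completes the induction.

For $k\ge1$, the two choices of $c$ give values of $c_k$ that differ by $1/3$. If $k+1<1/(60\eps)$, a node at height $k$ must therefore see an edge to a leaf. This takes $\Omega(1/\eps)$ rounds.

Now take any graph with unit weights, and $\eps=\eta=1/10$. By part (a), the set $\{i:\gamma_i\ge2/5\}$ is a vertex cover. By part (c), its size is at most $\frac52\sum_ey_e$, which is at most $5/2$ times the minimum. Approximating minimum vertex cover within a constant factor requires $\Omega(\log\Delta/\log\log\Delta)$ rounds \cite{KMW}.
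\end{proof}

\end{document}
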